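# A short construction of $\mathfrak p$-adic $L$-functions for $\mathrm{GL}(n+1)\times \mathrm{GL}(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Januszewski's theorem on $\mathfrak p$-adic Rankin–Selberg $L$-functions of finite slope over totally real fields. It covers the distribution relation, the growth bound, the interpolation formula and the functional equation. The hardest step in the known proofs is the evaluation of a local zeta integral, the "local Birch lemma". We show that one change of variables reduces this integral to the same integral for $n-1$.

## 1. Introduction

### Previous work

These $p$-adic $L$-functions go back to Schmidt [S93, S01] and Kazhdan–Mazur–Schmidt [KMS]. Januszewski proved the local Birch lemma for all ramified characters in [J11]. In [J] he treated non-trivial coefficients over totally real fields and proved the functional equation. That is the theorem we reprove. He later extended it to all number fields [J16], and to nearly ordinary representations and Hida families [J17]. Liu and Sun [LS] gave another construction in the nearly ordinary case, which also yields the Euler factor at unramified characters. We do not reprove these extensions.

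I know of two earlier methods for the local integral in general rank.

* The method of [J11, §2] and [J, §2] refines the Iwasawa decomposition into double cosets indexed by a cocharacter, a Weyl element and a matrix modulo a deep congruence subgroup. It chooses representatives and shows by induction that most partial sums vanish. Later papers such as [Liu] quote the result.
* The method of [LS] uses the comparison theorem of [LLSS] between Rankin–Selberg integrals and open-orbit integrals on principal series. Its global part uses relative completed cohomology.

### What is new

The main new point is the proof of Proposition 1, the local Birch lemma. As in [J11], we induct on $n$ and obtain Gauss sums from the diagonal torus. But we do this in a single coordinate chart of full measure, in which the integral reproduces itself exactly. No cell decomposition, representatives, case distinctions or representation theory are needed. The level of the Whittaker function does not enter.

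The distribution relation and the growth bound then follow from one counting argument, Lemma 2. It replaces the explicit matrix factorizations and index formulas of [S01] and [J]. The principle that an open orbit gives such relations is known; see [Lo]. The functional equation follows from one matrix identity over $\mathbf Z$.

No lemma of [J] or [J11] is used. The general facts on automorphic forms that we need, which [J] also quotes, are stated in §5. Section 6 compares our statements with those of [J] and corrects some normalizations there.

### Notation

Let $k$ be a totally real field with adele ring $\mathbf A$, and let $\mathfrak p\mid p$ be any finite place. Put $F=k_{\mathfrak p}$, with integers $\mathcal O$, uniformizer $\varpi$ and residue field of order $q$. Fix a character $\psi$ of $k\backslash\mathbf A$ whose $\mathfrak p$-component has conductor $\mathcal O$.

For a square matrix $x$ write $x^+=\operatorname{diag}(x,1)$. For $n\ge1$ put
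$$G=\mathrm{GL}_{n+1}\times \mathrm{GL}_n,\qquad H=\mathrm{GL}_n,$$
and embed $H$ in $G$ by $x\mapsto(x^+,x)$. Let $B\subset G$ be the **lower** triangular Borel subgroup and $U\subset G$ the **upper** unipotent subgroup. Let $I_m\subset G(\mathcal O)$ be the subgroup of elements that are upper triangular modulo $\mathfrak p^m$, where $m\geq 1$ is fixed.

Let $w_n$ be the antidiagonal permutation matrix and $\mathbf 1$ the column vector of ones. Put
$$h_n=\begin{pmatrix}w_n&\mathbf 1\\0&1\end{pmatrix},\qquad h=(h_n,1)\in G(\mathcal O),\qquad t=t_n=\operatorname{diag}(\varpi^n,\dots,\varpi)\in H(F),$$
$$N=\frac{n(n+1)}2,\qquad d=N[k:\mathbf Q],\qquad e_n=\frac{n(n+1)(n+2)}6 .$$
The Hecke operator on $I_m$-fixed vectors is
$$U_{\mathfrak p}=\sum_{u\in U(\mathcal O)/tU(\mathcal O)t^{-1}}ut .$$
This sum has $\delta=q^{e_n+e_{n-1}}$ terms. A quasi-character $\chi$ of $F^\times$ of conductor $\mathfrak p^c$, $c\ge1$, has Gauss sum
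$$\mathcal G(\chi)=\sum_{u\in(\mathcal O/\mathfrak p^c)^\times}\chi(u\varpi^{-c})\psi(u\varpi^{-c}).$$

Let $V$ be an algebraic representation of $\operatorname{Res}_{k/\mathbf Q}G$ over a number field $E\subset\mathbf C$. A linear form $\ell:V\to E$ has *type* $j\in\mathbf Z$ if
$$\ell(xv)=\operatorname{Nm}(\det x)^j\,\ell(v)\qquad(x\in \operatorname{Res}_{k/\mathbf Q}H).$$
Fix an embedding $E\subset\overline{\mathbf Q}_p$. Let $\rho$ be an eigenvalue of $t$ on $V\otimes\overline{\mathbf Q}_p$ of largest absolute value. For absolutely irreducible $V$ we may take the value at $t$ of the lowest weight.

Let $K_\infty$ be the product of $\mathrm{SO}_{n+1}(k_\infty)\times \mathrm{SO}_n(k_\infty)$ and the identity component of the centre of $G(k_\infty)$. For compact open $K\subset G(\mathbf A_f)$ put $S_K=G(k)\backslash G(\mathbf A)/K_\infty K$. The locally constant $G(k)$-equivariant $V$-valued functions form a sheaf on $S_K$, also denoted $V$.

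Take $K=K^{\mathfrak p}I_m$, with $K^{\mathfrak p}$ so small that $H(k)\cap xKx^{-1}$ is torsion free for all $x\in H(\mathbf A_f)$. Put $L^{\mathfrak p}=K^{\mathfrak p}\cap H(\mathbf A_f^{\mathfrak p})$ and
$$\Gamma_r=k^\times\backslash\mathbf A^\times/(k_\infty^\times)^0\det(L^{\mathfrak p})(1+\mathfrak p^r\mathcal O),\qquad \Gamma=\varprojlim\Gamma_r .$$
The group $\Gamma$ surjects onto the ray class group $\mathcal Cl(\mathfrak p^\infty)$. A *distribution* on $\Gamma$ is a linear form on the locally constant functions, and a *measure* is a bounded distribution.

### The theorem

**Theorem A.** *Let $\ell$ have type $j$, and let $\alpha\in H^d_c(S_K,V)$ satisfy $U_{\mathfrak p}\alpha=\kappa\alpha$ with $\kappa\in E^\times$.*

1. *Formula (7) below defines an $E$-valued distribution $\mu_{\alpha,j}$ on $\Gamma$.*
2. *There is a constant $A$ such that*
$$|\mu_{\alpha,j}(f)|_p\le A\,|\rho/\kappa|_p^{\,r}\qquad\text{for all } r\ge m \text{ and } f:\Gamma_r\to\mathbf Z .$$
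*So $\mu_{\alpha,j}$ is tempered, with order bounded by the slope, that is, the valuation of $\kappa/\rho$. In the ordinary case $|\kappa|_p=|\rho|_p$ it is a measure.*
3. *Suppose that the centre of $G(F)$ acts on $\alpha$ by scalars. Then the contragredient class $\alpha^\vee$ of §4.4 is a $U_{\mathfrak p}$-eigenclass with non-zero eigenvalue, and*
$$\int_\Gamma f(y)\,d\mu_{\alpha^\vee,-j}(y)=\int_\Gamma f\big((-1)_{\mathfrak p}^N\,y^{-1}\big)\,d\mu_{\alpha,j}(y).$$

Now let $\Pi=\pi\boxtimes\sigma$ be a regular algebraic cuspidal representation of $G(\mathbf A)$. Let $V$ be the absolutely irreducible representation with
$$\mathcal H:=H^d(\mathfrak g,K_\infty;\Pi_\infty\otimes V_{\mathbf C})\ne0 .$$
Let $\mathcal J$ be the finite set of $j$ for which $V$ has a non-zero form $\ell_j$ of type $j$. This is the index set $\operatorname{Emb}(\check{\boldsymbol\nu},\boldsymbol\mu)$ of [J]. When it is non-empty, $\frac12+\mathcal J$ is the set of critical points of $L(s,\pi\times\sigma)$ [KS, R]. We realize $\Pi$ in its $(\psi,\psi^{-1})$-Whittaker model.

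**Theorem B.** *Suppose that $\Pi$ has finite slope at $\mathfrak p$: some $I_m$-fixed $W\in\Pi_{\mathfrak p}$ satisfies $U_{\mathfrak p}W=\kappa W$, with $\kappa\neq0$ and $W(1)\ne0$. Let $E\ni\kappa$ be a number field over which $V$ and $\Pi_f$ are defined.*

*Then there are a class $\alpha$ as in Theorem A, with eigenvalue $\kappa$, and periods $\Omega_j^\varepsilon\in\mathbf C^\times$, indexed by $j\in\mathcal J$ and the sign characters $\varepsilon$ of $k_\infty^\times$, such that*
$$\int_\Gamma\chi\,d\mu_{\alpha,j}=\Omega_j^{\chi_\infty}\cdot\frac{q^{c(e_{n-1}+Nj)}}{\kappa^{c}}\cdot\mathcal G(\chi_{\mathfrak p})^N\cdot L^{(\mathfrak p)}\big(\tfrac12+j,(\pi\times\sigma)\otimes\chi\big)$$
*for all $j\in\mathcal J$ and all finite-order Hecke characters $\chi$ of conductor $\mathfrak p^c$, $c\ge1$.*

Here $L^{(\mathfrak p)}$ omits the factors at $\mathfrak p$ and at infinity.

## 2. The local integral

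Give $\mathcal O$ volume $1$. On $\mathrm{GL}_n(F)$ use the Haar measure $dx=|\det x|^{-n}\prod dx_{ii'}$. On unipotent matrices use the product of the additive measures.

A *Whittaker function* on $G(F)$ is a locally constant function $W$ such that
$$W(ug,u'g')=\psi\Big(\sum_i u_{i,i+1}-\sum_i u'_{i,i+1}\Big)W(g,g')\qquad\text{for }(u,u')\in U(F).$$
The group $G(F)$ acts on these functions by right translation. Put
$$Z_n(W,\chi)=\int_{(U\cap H)(F)\backslash H(F)}W(x^+,x)\,\chi(\det x)\,dx .$$

**Proposition 1.** *Let $W$ be a Whittaker function fixed by $B(\mathcal O)$, and let $\chi$ be a quasi-character of conductor $\mathfrak p^c$, $c\ge1$. If $Z_n(hW,\chi)$ converges absolutely, then*
$$Z_n(hW,\chi)=q^{-ce_n}\,\mathcal G(\chi)^N\,W(t^{-c}).$$

*Proof.* We use induction, starting with $n=0$, where $H$ is trivial, $h_0=1$, and both sides equal $W(1)$.

Let $\gamma\in \mathrm{GL}_n(\mathbf Z)$ be the lower triangular matrix with ones on and below the diagonal. The last column of $\gamma w_n$ is $\mathbf 1$, as is the last column of $h_{n-1}$. For $i<n$, column $i$ of $\gamma w_n$ is $\mathbf 1$ minus the sum of columns $i,\dots,n-1$ of $h_{n-1}$. Hence
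$$\gamma w_n=h_{n-1}b\qquad\text{with } b\in \mathrm{GL}_n(\mathbf Z)\text{ lower triangular.}\tag{1}$$

Outside a null set, the last row $(a_1,\dots,a_n)$ of $x\in H(F)$ has no zero entry. Such an $x$ can be written uniquely as
$$x=\begin{pmatrix}y&v\\0&1\end{pmatrix}\gamma a,\qquad y\in \mathrm{GL}_{n-1}(F),\quad v\in F^{n-1},\quad a=\operatorname{diag}(a_1,\dots,a_n).$$
The first $n-1$ rows of $x$ are $(y\ \ v)\gamma a$, so the additive Jacobian is $|\det a|^{n-1}$. Therefore
$$dx=|\det y|^{-1}\,dv\,dy\,\prod_i\frac{da_i}{|a_i|}.$$
Passing to the quotient by $(U\cap H)(F)$ removes $v$ and takes $y$ modulo upper unipotent matrices. So we may put $x=y^+\gamma a$. Since
$$x^+h_n=\begin{pmatrix}1_n&x\mathbf 1\\0&1\end{pmatrix}(xw_n)^+,$$
the integrand of $Z_n(hW,\chi)$ is
$$\prod_{i=1}^n\psi(a_i)\chi(a_i)\cdot\chi(\det y)\cdot W\big((y^+\gamma aw_n)^+,\ y^+\gamma a\big).\tag{2}$$

The last factor depends on $a$ only through the valuations of the $a_i$, because $W$ is fixed by the diagonal matrices in $G(\mathcal O)$. The classical Gauss integral is
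$$\int_{\varpi^i\mathcal O^\times}\psi(u)\chi(u)\frac{du}{|u|}=\begin{cases}q^{-c}\mathcal G(\chi)&\text{if } i=-c,\\0&\text{otherwise.}\end{cases}$$
So integrating (2) over $a$ produces $(q^{-c}\mathcal G(\chi))^n$ and evaluates the last factor at the *scalar* matrix $a=\varpi^{-c}$. By (1) and $B(\mathcal O)$-invariance, that value is $W'(y^+h_{n-1},y)$, where
$$W'(g,y):=W\big((\varpi^{-c}g)^+,\ \varpi^{-c}y^+\big).$$
We have shown that
$$Z_n(hW,\chi)=\big(q^{-c}\mathcal G(\chi)\big)^n\,Z_{n-1}\big((h_{n-1},1)W',\ \chi|\cdot|^{-1}\big).\tag{3}$$
The integral on the right converges absolutely, as one sees by restricting the one on the left to the region where all $a_i\in\varpi^{-c}\mathcal O^\times$.

The function $W'$ satisfies the hypothesis of the proposition for $n-1$. Moreover $W'(t_{n-1}^{-c})=W(t_n^{-c})$, since $t_n=\varpi t_{n-1}^+$. Finally, $\mathcal G(\chi|\cdot|^{s})=q^{cs}\mathcal G(\chi)$ and $n+\frac{n(n-1)}2+e_{n-1}=e_n$. So (3) completes the induction. ∎

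For $r\ge m$ put $J_r=G(\mathcal O)\cap t^rI_mt^{-r}$. Conjugation $g\mapsto t^{-r}gt^r$ multiplies the $(i,i')$ entry of each component by $\varpi^{r(i-i')}$. Hence
$$J_r=\{g\in G(\mathcal O):\ g_{ii'}\in\mathfrak p^{r(i'-i)}\text{ for } i<i',\text{ in both components}\}.\tag{4}$$
In particular, **if a vector is fixed by $I_m$, its translate by $t^r$ is fixed by $B(\mathcal O)$.**

**Corollary.** *Let $W$ be an $I_m$-fixed Whittaker function with $U_{\mathfrak p}W=\kappa W$, $\kappa\ne0$. Let $\chi$ be as in Proposition 1, and let $r\ge\max(m,c)$. In the range of absolute convergence,*
$$(\delta/\kappa)^r\,Z_n(ht^rW,\chi|\cdot|^s)=\kappa^{-c}\,q^{c(e_{n-1}+Ns)}\,\mathcal G(\chi)^N\,W(1).\tag{5}$$

*Proof.* For $i\ge0$ we have $\kappa W(t^i)=\sum_uW(t^iut)=\delta W(t^{i+1})$, because $t^iut^{-i}\in U(\mathcal O)$. So $W(t^{r-c})=(\kappa/\delta)^{r-c}W(1)$. Apply Proposition 1 to $t^rW$, and use $\delta q^{-e_n}=q^{e_{n-1}}$. ∎

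## 3. The open orbit

For $X=G,H,B$ and $r\geq1$, let $X[r]$ be the kernel of $X(\mathcal O)\to X(\mathcal O/\mathfrak p^r)$.

**Lemma 2.**

1. *We have $h\,G[r]=H[r]\,h\,B[r]$ for all $r\ge1$.*
2. *For $r\ge m$, the group $L_r:=H(F)\cap hJ_rh^{-1}$ lies in $H[r]$ and has volume $\delta^{-r}$.*

*Proof.* Over any ring, $h^{-1}Hh\cap B$ is trivial. Indeed,
$$h^{-1}xh=\left(\begin{pmatrix}w_nxw_n&w_n(x\mathbf 1-\mathbf 1)\\0&1\end{pmatrix},\ x\right).$$
If this lies in $B$, then $x$ is both upper and lower triangular, and $x\mathbf 1=\mathbf 1$. So $x=1$.

For $r'>r$, the images of $h^{-1}H[r]h$ and $B[r]$ in $G[r]/G[r']$ therefore meet trivially. Their orders are $q^{(r'-r)n^2}$ and $q^{(r'-r)(n+1)^2}$, and the product of these is the order of $G[r]/G[r']$. So the compact set $h^{-1}H[r]h\,B[r]$ is dense in $G[r]$. This proves part 1.

By (4), $J_r$ is lower triangular modulo $\mathfrak p^r$. Triviality of the intersection over $\mathcal O/\mathfrak p^r$ gives $L_r\subset H[r]$. By part 1, the group $h^{-1}H[1]h$ acts transitively on $G[1]/(G[1]\cap J_r)$, and the stabilizer of the base point is $h^{-1}L_rh$. An element of $G$ has $n^2$ entries above the diagonal, so (4) shows that this quotient has $\delta^rq^{-n^2}$ elements. Since $H[1]$ has volume $q^{-n^2}$, part 2 follows. ∎

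## 4. Proof of Theorem A

### 4.1. The modular symbol

The group $G(\mathbf A_f)$ acts by right translation on $M=\varinjlim_{K'}H_c^d(S_{K'},V)$. Normalize the Haar measure on $H(\mathbf A_f)$ as in §2 at $\mathfrak p$, and by $\operatorname{vol}(L^{\mathfrak p})=1$ away from $\mathfrak p$.

For an open subgroup $L\subset K\cap H(\mathbf A_f)$ put
$$Y_L=H(k)\backslash H(\mathbf A)/\mathrm{SO}_n(k_\infty)L .$$
By our assumption on $K$, the action of $H(k)$ here is free, and $Y_L$ is a manifold of dimension $d$. Orient it by a fixed generator $\xi$ of $\bigwedge^d(\mathfrak{gl}_n(k_\infty)/\mathfrak{so}_n(k_\infty))$. If $L\subset K'$, the natural map $Y_L\to S_{K'}$ is proper [A, Lemma 2.7].

Put
$$\eta(x)=\big(|\det x|_{\mathbf A}/\operatorname{Nm}(\det x_\infty)\big)^j\qquad(x\in H(\mathbf A)).$$
This is a locally constant character with values in $\mathbf Q^\times$, equal to $\operatorname{Nm}(\det)^{-j}$ on $H(k)$. So $\Phi\mapsto\eta\cdot\ell(\Phi)$ maps the pullback of the sheaf $V$ to the constant sheaf $E$ on $Y_L$.

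For $\beta\in M$ and a locally constant function $f$ on $\Gamma$, define
$$P(\beta,f)=\operatorname{vol}(L)\int_{Y_L}(f\circ\det)\cdot\eta\,\ell(\beta).$$
Here $L$ is any group as above that is contained in a level of $\beta$ and fixes $f\circ\det$. The value does not depend on $L$, since $Y_{L'}\to Y_L$ is a covering of degree $[L:L']$. Right translation by $x\in H(\mathcal O)$ gives
$$P(x\beta,f)=P\big(\beta,\ y\mapsto f(y\det x^{-1})\big).\tag{6}$$

For $r\ge m$ and a function $f$ on $\Gamma_r$, define
$$\mu_{\alpha,j}(f)=(\delta/\kappa)^r\,P(ht^r\alpha,f).\tag{7}$$

### 4.2. The distribution relation

We must show that (7) is unchanged when $r$ is replaced by $r+1$. Let $u\in U(\mathcal O)$. Then $t^rut^{-r}\in G[r]$, so Lemma 2 gives $ht^rut^{-r}=xhb$ with $x\in H[r]$ and $b\in B(\mathcal O)$. Since $b$ fixes $t^{r+1}\alpha$,
$$ht^r\,ut\,\alpha=x\,ht^{r+1}\alpha .$$
As $\det x\equiv1 \pmod{\mathfrak p^r}$, equation (6) shows that $x$ does not affect $P(\,\cdot\,,f)$. Summing over the $\delta$ terms of $U_{\mathfrak p}$ gives
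$$\kappa\,P(ht^r\alpha,f)=\delta\,P(ht^{r+1}\alpha,f).$$
This proves part 1.

### 4.3. Integrality and growth

Let $E_p$ be the closure of $E$ in $\overline{\mathbf Q}_p$. An element $g\in G(\mathbf A)$ acts on $V\otimes E_p$ through its component $g_p\in G(k\otimes\mathbf Q_p)$. A $K$-stable lattice $\Lambda\subset V\otimes E_p$ defines a subsheaf of $V$, consisting of the sections with $\Phi(g)\in g_p\Lambda$ for all $g$.

Call a class *$\Lambda$-integral* if it comes from the compactly supported cohomology of this subsheaf. The sheaf $V$ is the increasing union of the subsheaves defined by the lattices $p^{-i}\Lambda$, and $H_c^d$ commutes with such unions. So we can choose $\Lambda$ such that $\alpha$ is $\Lambda$-integral.

Then $ht^r\alpha$ is $ht^r\Lambda$-integral, of level $ht^rK(ht^r)^{-1}$. By Lemma 2 we may compute $P(ht^r\alpha,f)$ with $L=L^{\mathfrak p}L_r$, which has volume $\delta^{-r}$. Thus
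$$\mu_{\alpha,j}(f)=\kappa^{-r}\int_{Y_L}(f\circ\det)\cdot\eta\,\ell(ht^r\alpha).\tag{8}$$

For $x\in H(\mathbf A)$, the number $\eta(x)\operatorname{Nm}(\det x_p)^j$ is a $p$-adic unit. Hence $\eta(x)\ell(x_pht^r\Lambda)=\ell(ht^r\Lambda)$. For integer-valued $f$, the integrand in (8) is therefore a class with coefficients in the constant group $\ell(ht^r\Lambda)$. So
$$\mu_{\alpha,j}(f)\in\kappa^{-r}\,\ell(ht^r\Lambda).\tag{9}$$
Since $t$ is diagonalizable on $V\otimes\overline{\mathbf Q}_p$, the operators $(\rho^{-1}t)^r$ are uniformly bounded. This proves part 2.

### 4.4. The functional equation

The involution $\theta(g)={}^{\mathsf t}g^{-1}$ of $G$ preserves $H$, $K_\infty$ and the Haar measures. Twisting $V$ by $\theta$ gives a representation isomorphic to $V^\vee$, on which $\ell$ has type $-j$. Pullback $\theta^*$ sends classes with coefficients in $V$ to classes with coefficients in this twist. It satisfies $g\,\theta^*\beta=\theta^*(\theta(g)\beta)$. Since $\theta$ multiplies $\xi$ by $(-1)^d$,
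$$P(\theta^*\beta,f)=(-1)^dP(\beta,\check f),\qquad\text{where }\check f(y)=f(y^{-1}).$$

Put $w=(w_{n+1},w_n)\in G(F)$ and
$$\alpha^\vee=(-1)^d\,\theta^*(w\alpha).$$
The automorphism $g\mapsto w\theta(g)w$ preserves $I_m$ and $U(\mathcal O)$. It sends $t$ to $tz$, where $z=(\varpi^{-n},\varpi^{-n-1})$ is central. Write $z\alpha=\zeta\alpha$. Then $\alpha^\vee$ has level $\theta(K^{\mathfrak p})I_m$, which gives the same group $\Gamma$, and its $U_{\mathfrak p}$-eigenvalue is $\kappa\zeta$. Consequently
$$\mu_{\alpha^\vee,-j}(f)=\Big(\frac{\delta}{\kappa\zeta}\Big)^rP\big(\theta(h)w(tz)^r\alpha,\check f\big)=\Big(\frac\delta\kappa\Big)^rP\big(\theta(h)w\,t^r\alpha,\check f\big).$$

Take $x=-w_n\gamma^{-1}\in H(\mathcal O)$, with $\gamma$ as in §2. Then $\det x=(-1)^N$. We have
$$\theta(h_n)w_{n+1}=\begin{pmatrix}0&1_n\\1&-{}^{\mathsf t}\mathbf 1\end{pmatrix},\qquad \mathbf 1\,{}^{\mathsf t}\mathbf 1-w_n\gamma w_n=\gamma-1_n,$$
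and so block multiplication gives
$$h^{-1}x^{-1}\theta(h)w=\left(\begin{pmatrix}-\mathbf 1&\gamma-1_n\\1&-{}^{\mathsf t}\mathbf 1\end{pmatrix},\ -\gamma\right).$$
This lies in $B(\mathcal O)$, because $\gamma-1_n$ is strictly lower triangular. Hence $\theta(h)w\,t^r\alpha=x\,ht^r\alpha$, and (6) gives part 3. ∎

## 5. Proof of Theorem B

### 5.1. Standard facts

We use the following three general results.

**Rankin–Selberg theory** [JPSS, Co]. Let $\varphi\in\Pi$ be a cusp form with Whittaker function $W_\infty\otimes\bigotimes_{v\nmid\infty}W_v$. The integral
$$\int_{H(k)\backslash H(\mathbf A)}\varphi(x)\chi(\det x)|\det x|^s\,dx$$
converges absolutely for all $s$ and is entire. For $\operatorname{Re}s\gg0$ it is the product of the absolutely convergent local integrals $Z_v(W_v,\chi_v|\cdot|^s)$, defined as in §2. For finite $v$, the functions $Z_v(W,|\cdot|^s)$ with $W\in\Pi_v$ form the module
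$$L(s+\tfrac12,\pi_v\times\sigma_v)\,\mathbf C[q_v^{\pm s}].$$
For almost all $v$, the normalized spherical vector gives the $L$-factor itself. We use rational Haar measures at the finite places and absorb the remaining constant into $Z_\infty$.

**Rationality of cuspidal cohomology** [Bo, Theorem 5.2], [Cl, §3]; see also [R, §2]. We have $\mathcal H=\operatorname{Hom}_{K_\infty}(\bigwedge^d(\mathfrak g/\mathfrak k),\Pi_\infty\otimes V_{\mathbf C})$. A pair $\omega\in\mathcal H$, $W_f\in\Pi_f$ defines a closed, rapidly decreasing $V_{\mathbf C}$-valued differential form. Its value at $g$ on a left-invariant multivector $X$ is $g_\infty\cdot\varphi_{\omega(X)\otimes W_f}(g)$, where $\varphi_W$ is the cusp form with Whittaker function $W$.

This form defines a class $[\omega,W_f]\in M\otimes_E\mathbf C$, equivariantly in $W_f$. Integrals of the class over $Y_L$ are computed by integrating the form. Each finite component $\Pi_v$ has an $E$-form, containing the normalized spherical vector for almost all $v$. The space $\mathcal H$ is spanned by the $E$-subspace $\mathcal H_E$ of those $\omega$ with $[\omega,W_f]\in M$ for all $E$-rational $W_f$.

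**Sun's non-vanishing theorem** [Su, Theorem A]. Let $j\in\mathcal J$ and let $\varepsilon$ be a sign character. The archimedean integrals are holomorphic at $s=j$, and the linear form
$$\omega\longmapsto Z_\infty\big(\ell_j(\omega(\xi)),\ \varepsilon|\cdot|^j\big)\tag{10}$$
on $\mathcal H$ is non-zero. This is Sun's theorem for $(\pi_v\otimes\varepsilon_v,\sigma_v)$ at each real place, combined with the Künneth formula. As in [J], the non-vanishing is used only to show that the periods are non-zero.

### 5.2. Choice of the class

*At infinity.* Choose $\omega\in\mathcal H_E$ outside the kernels of the finitely many forms (10).

*At $\mathfrak p$.* The $\kappa$-eigenspace of $U_{\mathfrak p}$ in $\Pi_{\mathfrak p}^{I_m}$ is defined over $E$. So it contains an $E$-rational vector $W_{\mathfrak p}$ with $W_{\mathfrak p}(1)\neq0$.

*At finite $v\ne\mathfrak p$.* Choose an $E$-rational $W_v$ with
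$$Z_v(W_v,|\cdot|^s)=c_v\,L(s+\tfrac12,\pi_v\times\sigma_v),\qquad c_v\in\mathbf C^\times,\tag{11}$$
taking the spherical vector and $c_v=1$ for almost all $v$.

To see that $W_v$ can be taken rational, we use the usual Galois action on Whittaker models (cf. [RS]). For $\tau\in\operatorname{Aut}(\mathbf C/E)$, write $\tau\circ\psi_v=\psi_v(u\,\cdot)$ with $u$ a unit, and put
$$W^\tau(g)=\tau\big(W(\operatorname{diag}(u^{-n},\dots,u^{-1})\,g)\big),$$
where the diagonal matrix lies in $H(\mathcal O_v)$. By uniqueness of Whittaker models, this is a $\tau$-semilinear automorphism of $\Pi_v$. By Schur's lemma, it is a scalar multiple of the one defined by the $E$-form. A change of variables shows that it acts by $\tau$ on the coefficients of the Laurent series $Z_v(W,|\cdot|^s)$ in $q_v^{-s}$. So the $L$-factor has coefficients in $E$, and the space of $W$ whose integral is a constant multiple of it is defined over $E$. Some rational vector in this space has non-zero integral, which gives (11).

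Put $W_f=\bigotimes W_v$ and $\alpha=[\omega,W_f]$. Choose a small $K^{\mathfrak p}$ fixing $W_f$. Then $\alpha\in M^K=H^d_c(S_K,V)$ and $U_{\mathfrak p}\alpha=\kappa\alpha$.

The centre acts on $\alpha$ by scalars, so all three parts of Theorem A apply. The class $\alpha^\vee$ is built from the cusp forms $g\mapsto\varphi(\theta(g)w)$, which lie in the contragredient of $\Pi$.

### 5.3. Interpolation

Let $r\ge\max(m,c)$. Let $\varphi$ be the cusp form with Whittaker function $\ell_j(\omega(\xi))\otimes ht^rW_f$. Since $\eta(x)\operatorname{Nm}(\det x_\infty)^j=|\det x|^j$, formula (7) reads
$$\mu_{\alpha,j}(\chi)=(\delta/\kappa)^r\int_{H(k)\backslash H(\mathbf A)}\varphi(x)\chi(\det x)|\det x|^j\,dx .$$

Replace the exponent $j$ by $s$ with $\operatorname{Re}s\gg0$, and factor the integral. At a finite $v\ne\mathfrak p$, the character $\chi_v$ is unramified, hence a power of $|\cdot|_v$. So (11) gives $c_v$ times the twisted $L$-factor. At $\mathfrak p$, use (5). Continuing analytically to $s=j$ gives the formula of Theorem B, with
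$$\Omega_j^\varepsilon=W_{\mathfrak p}(1)\cdot\prod_{v}c_v\cdot Z_\infty\big(\ell_j(\omega(\xi)),\varepsilon|\cdot|^j\big)\ \neq\ 0.\qquad∎$$

## 6. Comparison with the statements in [J]

This section shows that Theorems A and B contain the main results of [J], namely its Theorems 4.3, 4.4, 4.5 and 5.4. The integers $n$ and $\nu$ of [J] are our $n+1$ and $j$. Formula (8) is the $j$-th component of the vector-valued distribution defined there. Put $j_0=\min\mathcal J$.

### Hecke roots

In [J], finite slope is defined through Hecke roots and the stabilization of [KMS]. We check that this definition implies the hypothesis of Theorem B.

Consider the factor $\mathrm{GL}_n$; the factor $\mathrm{GL}_{n+1}$ is treated in the same way. We work with vectors fixed by the upper triangular matrices in $\mathrm{GL}_n(\mathcal O)$. For $a$ in the diagonal torus $T(F)$, let $[a]$ be the action of $a$ followed by averaging over the integral upper unipotent matrices. Extend $[\,\cdot\,]$ linearly to the group ring of $T(F)/T(\mathcal O)$.

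If $a$ is dominant, conjugation by $a$ maps that unipotent group into itself, so $[a][a']=[aa']$ for every $a'$. By the Iwahori factorization, such an $[a]$ also preserves the vectors of Iwahori level $\mathfrak p^m$.

In the group ring, let $x_i$ be $q^{n-i}$ times the class of the diagonal matrix with $\varpi$ in position $i$ and ones elsewhere. Counting cosets shows that the Hecke polynomial and Hecke operators of [J, §1] are
$$H_{\mathfrak p}(X)=\Big[\prod_i(X-x_i)\Big],\qquad V_{\mathfrak p,i}=q^{-i(i-1)/2}[x_1\cdots x_i].$$
The operators $D_i(X)=[x_1\cdots x_{i-1}(X-x_i)]$ involve only dominant elements. So they commute, and
$$D_1(X)\cdots D_n(X)=[x_1^{n-1}x_2^{n-2}\cdots x_{n-1}]\,H_{\mathfrak p}(X).$$

Suppose that $H_{\mathfrak p}(\lambda_i)W^0=0$ for $i<n$. Up to a non-zero scalar, the stabilized vector of [J] is $\prod_{i<n}\prod_{i'\ne i}D_{i'}(\lambda_i)W^0$. By the last display it is killed by each $D_i(\lambda_i)$ with $i<n$. So $[x_1\cdots x_i]$ acts on it by $\lambda_1\cdots\lambda_i$.

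Now $U_{\mathfrak p}$ is the product of $V_{\mathfrak p,1},\dots,V_{\mathfrak p,n}$ over both factors. Conditions (i), (ii) and (iii) of [J, §4.8] therefore give, respectively, the eigenvalue $\kappa=\kappa_{\underline\lambda}\kappa_{\underline\lambda'}$, the condition $W(1)\ne0$, and $\kappa\ne0$.

### Ordinarity

Theorem 4.4 of [J] assumes $|\kappa|_p=|q^{Nj_0}|_p$. It also has a standing assumption: the integral model $\Lambda$, twisted by $\operatorname{Nm}(\det)^{-j_0}$, is stable under the $\mathfrak p$-integral matrices in $H$.

Applied to $t$, these assumptions give $\kappa^{-1}t\Lambda\subset\Lambda$. Then (9) gives $\mu_{\alpha,j}(f)\in\ell(h\Lambda)=\ell(\Lambda)$, which is the integrality asserted there. Under the same standing assumption, our slope is at most the slope as defined in [J].

It is claimed in [J] that such a lattice always exists. This is not so, because it requires $|\rho|_p\le|q^{Nj_0}|_p$. In general, ordinarity has to be defined through the weight, as it is here and in [J16, J17].

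The following example shows that the condition $|\kappa|_p=|q^{Nj_0}|_p$ alone does not imply boundedness. Take $k=\mathbf Q$, $n=2$ and $p=11$. Let $\sigma$ be the unitary representation attached to Ramanujan's $\Delta$, which is ordinary at $11$. Let $\pi$ be the adjoint lift of an $11$-ordinary non-CM newform of weight $11$ and level prime to $11$. Such a form occurs in any Hida family through a non-dihedral weight-one newform of level prime to $11$.

The highest weights are $(9,0,-9)$ and $(5,-5)$, so $\mathcal J=\{-4,\dots,4\}$ and $v_p(\rho)=-23$. The Satake parameters of each factor are distinct, so every ordering of them satisfies the hypothesis of Theorem B [KMS, Proposition 4.12]. The ordinary ordering has $v_p(\kappa_0)=-23$. Exchanging the two parameters of $\Delta$ gives $v_p(\kappa_1)=-12=Nj_0$.

Let $\mu_0,\mu_1$ be the two distributions for $j=4$, where the Euler product converges and the $L$-values are non-zero. Since $\mu_0$ is a measure, Weierstrass preparation bounds $|\mu_0(\chi)|_p$ from below as $\chi$ runs through the non-trivial characters of $p$-power order and conductor. By Theorem B, $\mu_1(\chi)$ is a fixed non-zero multiple of $(\kappa_0/\kappa_1)^c\mu_0(\chi)$. So $\mu_1$ is unbounded.

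### Two normalizations

The interpolation factor printed in [J] has $j-j_0$ where ours has $j$. The two agree when the eigenvalue in the printed factor is read as the normalized eigenvalue $q^{-Nj_0}\kappa$. This reading is needed for consistency with twisting: replacing $\pi$ by $\pi\otimes|\det|$ lowers $j$ and $j_0$ by one and multiplies $\kappa$ by $q^{-N}$, but does not change the $L$-values.

The functional equation in [J] has $(-1)^n$, in our indexing, where §4.4 gives $(-1)^N$. The quotient of the two signs is $\det w_n$. One obtains the form in [J] by translating $\alpha^\vee$ by $w_n\in H$ at all places other than $\mathfrak p$ and adjusting its overall sign.
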